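\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,latexsym}
\usepackage{amsmath,amssymb}

\newcommand{\bk}{{\bf k}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bn}{{\bf n}}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\begin{center}
{\Large {\bf Primordial non-Gaussianity from conformal gravity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2mm}

\begin{abstract}
We compute non-Gaussian correlators of the vector and tensor
perturbations generated during de Sitter inflation in conformal
gravity. We work at tree level and impose no boundary condition to
remove the ghost. All equal-time correlators are constant and
scale-invariant, and those with an odd number of vector modes vanish.
We obtain the vector-vector-tensor bispectrum and the vector
trispectrum in closed form for all momenta and helicities. For every
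$n$, the tensor $n$-point function at any time equals the late-time
one of Einstein gravity with the same power spectrum.
\end{abstract}
\vspace{3mm}

{\footnotesize PACS numbers: 98.80.Cq, 04.30.-w, 04.50.Kd}

{\footnotesize Keywords: conformal gravity, non-Gaussianity, inflation}

\section{Introduction}

Measurements of B-mode polarization bound the tensor-to-scalar ratio
by $r<0.036$~\cite{BK}. Even if primordial gravitational waves are
found below this bound, their power spectrum will say little about the
underlying theory of gravity, because many theories predict a
scale-invariant one. Higher-point functions carry more information.
For Einstein gravity in de Sitter space, the tensor three-point
function~\cite{Mal03,MP} and four-point function~\cite{Bonifacio} are
known.

Conformal gravity, whose Lagrangian is the square of the Weyl tensor,
is a natural theory to compare with. Around de Sitter space it
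describes a massless graviton and a partially massless spin-2 field,
one of which is a ghost~\cite{DJW}. The helicity-one states of the
latter are the vector modes. Maldacena~\cite{Mal11} showed that its
tree-level wave function reduces to that of Einstein gravity when a
Neumann condition is imposed at future infinity, and he defined
expectation values with this condition kept in force. The condition
removes the vector modes. Cubic wave function coefficients of massless
and partially massless fields were evaluated for helicity two
in~\cite{Goon}, and the boundary three-point structures of conformal
gravity were determined in~\cite{Baumann25,Baumann26}. Flat-space
amplitudes were studied in~\cite{ANT,JMT}.

In cosmology, linear perturbations have been analyzed both in
Einstein-Weyl gravity~\cite{CS,Deruelle} and in conformal
gravity~\cite{Mannheim}. Myung and Moon~\cite{MM1} found that the
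vector and tensor power spectra of conformal gravity are constant.
They later noted that the tensor spectrum takes the Einstein value for
a particular coupling~\cite{MM2}. To our knowledge, neither the
equal-time bispectrum nor the trispectrum of the vector modes has been
computed.

In this Letter we go beyond the power spectra, keeping all six degrees
of freedom of the theory. We derive the mixed bispectrum (\ref{bisp})
and the vector trispectrum (\ref{trisp}), which are the leading
non-Gaussian correlators of the vector modes. We then show in
(\ref{alln}) that the agreement with Einstein gravity holds for every
tensor $n$-point function, at any time and without the Neumann
condition.

\section{Conformal gravity}

We write the action as
\begin{equation}\label{action}
S_{\rm CG}=-\frac{1}{4\lambda}\int d^4x\sqrt{-g}\,
C^{\mu\nu\rho\sigma}C_{\mu\nu\rho\sigma}.
\end{equation}
The coupling is $\lambda=-m^2/M_{\rm P}^2$ in~\cite{MM1} and
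$\lambda=+m^2/M_{\rm P}^2$ in~\cite{MM2}. Our formulas hold for either
sign. The background is $ds^2=a^2(\eta)(-d\eta^2+d\bx^2)$, with
$a=-1/(H\eta)$ for de Sitter inflation. The scale factor drops out of
(\ref{action}), so the results apply equally to the conformal vacuum
of any spatially flat Friedmann universe.

The Bunch-Davies wave function at time $\eta_0$ is obtained by setting
$\eta=\eta_0+i\tau$ and requiring the perturbations to decay as
$\tau\to\infty$. The Euclidean metric and the extrinsic curvature are
\begin{equation}
ds^2=N^2d\tau^2+\gamma_{ij}(dx^i+v^id\tau)(dx^j+v^jd\tau),\qquad
K_{ij}=\frac{(\partial_\tau-{\cal L}_v)\gamma_{ij}}{2N}.
\end{equation}
The standard decomposition of the Weyl tensor (see, for
example,~\cite{KOT}) gives $iS_{\rm CG}=-2I/\lambda$, where
\begin{align}
I&=\frac18\int_{\tau>0}\!d^4x\sqrt g\,C^2
=\int_{\tau>0}\!d\tau\,d^3x\,N\sqrt\gamma\,(E_{ij}E^{ij}+B_{ij}B^{ij}),
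\label{I}\\
E_{ij}&=\frac12\Big[\frac{(\partial_\tau-{\cal L}_v)K_{ij}}{N}-KK_{ij}
+R_{ij}+\frac{D_iD_jN}{N}\Big]^{\rm TF},\qquad B_{ij}=(\curl K)_{ij}.
\label{EB}
\end{align}
Here $D_i$ and $R_{ij}$ belong to $\gamma_{ij}$, TF denotes the
trace-free part, and $(\curl K)_{ij}$ is the symmetric part of
$\varepsilon_i{}^{kl}D_kK_{lj}$. The density $N\sqrt\gamma\,E\cdot B$
is proportional to the Pontryagin density and is a total derivative.

The wave function depends on the conformal class of $\gamma$ and on
$K^{\rm TF}$ at $\tau=0$. We fix the Weyl factor and the spatial
coordinates by writing $\gamma=e^h$ with $h_{ij}$
transverse-traceless. We choose the slice so that its shear $\Sigma$
has no scalar part:
\begin{equation}\label{data}
\Sigma\equiv e^{-h/2}K^{\rm TF}e^{-h/2},\qquad
\Sigma_{ij}\big|_{\tau=0}=-\partial_{(i}u_{j)}+\tfrac12t_{ij},\qquad
\Psi_i\equiv-iu_i .
\end{equation}
Here $u_i$ is transverse and $t_{ij}$ is transverse-traceless. At
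linear order, $\Psi_i$ and $h_{ij}$ are the Newtonian-gauge vector and
tensor perturbations of~\cite{MM1}, and $t=\dot h\equiv\partial_\tau
h$. Beyond linear order, these equations are our definition of the two
fields.

At tree level the wave function is $\exp(-2I[h,\Sigma]/\lambda)$, with
(\ref{I}) evaluated on the solution of the Bach equation that has
these boundary data. Let us check that it is defined to all orders. We
take the data to be a sum of $n$ plane waves and keep the terms linear
in each. The momenta add up to zero, and we assume that no proper
partial sum vanishes.

Each term of the metric then has a momentum $\bk\neq0$. It obeys the
linearized Bach equation with a source built from lower orders, and
the source is conserved and traceless by the Bianchi and Weyl
identities. In the Newtonian gauge with $\det\gamma=1$ and $N=1+\phi$,
five components of the equation prescribe
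\begin{equation}
(\partial_\tau^2-k^2)^2h_{ij},\qquad k^2(\partial_\tau^2-k^2)v_i,\qquad
k^4\phi ,
\end{equation}
and the other five follow from the identities. If the source is a
finite sum of terms $\tau^je^{-b\tau}$ with $b>0$, there is a unique
solution of the same form for given $h(0)$, $\dot h(0)$ and $v(0)$.
These values match the tensor part of $\gamma$ and the tensor and
vector parts of $\Sigma$. The remaining four components of $\gamma$
and the scalar part of $\Sigma$ are matched by adding a linear gauge
transformation, and they fix its five parameters at $\tau=0$. By
induction, the solution exists and is unique up to gauge
transformations that are trivial on the slice. These do not change
$I$, and all the $\tau$ integrals converge.

An expectation value is obtained by joining the half-spaces $\tau>0$
and $\tau<0$ and integrating over the common data $h$, $u$ and $t$.
Integrating over the Euclidean extrinsic curvature is the prescription
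of Hawking and Hertog~\cite{HH}. The reflection $\tau\to-\tau$
preserves the action and $h$ but reverses $\Sigma$, so the weight is
$e^{-W}$ with
\begin{equation}\label{W}
W[h,\Sigma]=\frac2\lambda\Big(I[h,\Sigma]+I[h,-\Sigma]\Big).
\end{equation}
The integrals are defined by Wick's theorem. Gauge-fixing determinants
contribute only to loops.

\section{Primordial correlation functions}

For each momentum $\bk_a$ we introduce a circular polarization vector
by
\begin{equation}
i\bk_a\times\epsilon_a=q_a\epsilon_a,\qquad q_a=\pm k_a,\qquad
\epsilon_a\cdot\epsilon_a^*=1,
\end{equation}
so that the sign of $q_a$ is the sign of the helicity. The modes are
\begin{equation}
\Psi_a=\int d^3x\,e^{i\bk_a\cdot\bx}\epsilon_a^i\Psi_i,\qquad
h_a=\int d^3x\,e^{i\bk_a\cdot\bx}\epsilon_a^i\epsilon_a^jh_{ij}.
\end{equation}
We denote by $\lla\cdots\rra$ a connected tree-level correlator with
the factor $(2\pi)^3\delta^3(\sum\bk_a)$ removed.

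Two properties follow at once from (\ref{W}). First, $W$ contains
neither $\eta_0$, nor $a(\eta)$, nor any scale. Every $n$-point
function of $\Psi$ and $h$ is therefore constant in time, homogeneous
of degree $3-3n$ in the momenta, and proportional to $\lambda^{n-1}$.
Second, $W$ is even in $\Sigma$, so every correlator with an odd
number of vector modes vanishes. In particular,
$\lla\Psi hh\rra=\lla\Psi\Psi\Psi\rra=0$.

\subsection{Power spectra}

Let $s_{ij}=-\partial_{(i}v_{j)}$. At linear order (\ref{EB}) becomes
\begin{equation}\label{lin}
E=\tfrac12\dot s+\tfrac14(\ddot h-\nabla^2h)
+\tfrac12(\partial\partial\phi)^{\rm TF},\qquad
B=\curl\big(s+\tfrac12\dot h\big).
\end{equation}
The curl acts as $q/2$ on a vector mode $s$ and as $q$ on a tensor
mode. For $v_i=f\epsilon_ie^{i\bk\cdot\bx}$,
$h_{ij}=f\epsilon_i\epsilon_je^{i\bk\cdot\bx}$ and
$\phi=fe^{i\bk\cdot\bx}$, the bilinear Lagrangians are, respectively,
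\begin{equation}\label{L2}
\frac{k^2}{8}\big(|\dot f|^2+k^2|f|^2\big),\qquad
\frac1{16}|\ddot f+k^2f|^2+\frac{k^2}{4}|\dot f|^2,\qquad
\frac{k^4}{6}|f|^2 .
\end{equation}
The decaying solutions are $f=ue^{-k\tau}$,
$f=[h(1+k\tau)+t\tau]e^{-k\tau}$ and $f=0$. They give
\begin{equation}\label{I2}
I^{(2)}=\frac18\int\frac{d^3k}{(2\pi)^3}\sum_{q=\pm k}
\Big(k^3|u|^2+k^3|h|^2+k|t|^2\Big).
\end{equation}
Each helicity of $u$ and of $h$ thus has the propagator $\lambda/k^3$.
Multiplying by $k^3/2\pi^2$, summing over helicities and using
$\Psi=-iu$, we find
\begin{equation}\label{spectra}
{\cal P}_\Psi=-\frac{\lambda}{\pi^2},\qquad
{\cal P}_{\rm h}=\frac{\lambda}{\pi^2}.
\end{equation}

This reproduces the vector spectrum of~\cite{MM1} and the tensor
spectrum of~\cite{MM2}. The relative sign is the usual sign of the
ghost~\cite{DJW,Mal11}. In~\cite{MM1} both spectra came out positive
for a single action. With the operator $\Box=\partial_\eta^2-\nabla^2$
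used there, the auxiliary field obeys $\beta_{ij}=-\Box h_{ij}$ rather
than $\beta_{ij}=\Box h_{ij}$. This reverses the tensor commutators
and restores (\ref{spectra}).

Since $I$ is stationary, its cubic term needs only the first-order
solution and its quartic term only the second-order one, provided that
any error in the boundary data is corrected. Around a linear vector
solution, a variation with $\delta\gamma=0$ on the slice gives, after
one integration by parts,
\begin{equation}\label{var}
\delta I=-\int d^3x\,E_{ij}\,\delta\Sigma_{ij}\Big|_{\tau=0}.
\end{equation}
We use this formula to make the correction.

\subsection{Cubic couplings of vector modes}

We take two vector modes $f_a(\tau)\epsilon_ae^{i\bk_a\cdot\bx}$,
$a=1,2$, and a third mode with profile $f_0(\tau)$ and momentum
$\bk_0=-\bk_1-\bk_2$. We define
\begin{gather}
\omega=k_1+k_2,\qquad P=q_1+q_2,\qquad y=\tfrac12(k_1k_2-q_1q_2),
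\nonumber\\
e_{ab}=\epsilon_a\cdot\epsilon_b,\qquad F=e_{10}e_{20},\qquad
G=-\tfrac12\,\epsilon_0\cdot(\epsilon_1\times\epsilon_2).\label{defs}
\end{gather}
Thus $y=0$ when modes 1 and 2 have the same helicity, and $y=k_1k_2$
otherwise.

For the intermediate steps we choose
$\epsilon_a=(\bn+i\bk_a\times\bn/q_a)/\sqrt2$, where $\bn$ is the unit
normal to the triangle of momenta. Let $Q=P+q_0$, $x_a=Q-2q_a$ and
$\Delta=\bn\cdot(\bk_1\times\bk_2)$. Heron's formula reads
$4\Delta^2=Qx_0x_1x_2$. Up to cyclic permutations of $(1,2,0)$, we have
\begin{gather}
e_{12}=\frac{Qx_0}{4q_1q_2},\qquad
d_1\equiv i\epsilon_1\cdot\bk_2=\frac{\Delta}{\sqrt2\,q_1},\qquad
G=\frac{Q\Delta}{4\sqrt2\,q_0q_1q_2},\nonumber\\
p_{12}\equiv-\bk_1\cdot\bk_2=\tfrac12(q_1^2+q_2^2-q_0^2).
\end{gather}
All the contractions below are reduced by the resulting identities
\begin{equation}\label{ids}
d_1e_{20}=x_1G\ \ (\mbox{and cyclic}),\qquad
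d_1d_2=\tfrac12x_1x_2e_{12},\qquad d_0G=\tfrac12x_0F .
\end{equation}
The final expressions involve only $e_{12}$, $F$ and $G$, so they hold
for any phases of the polarization vectors.

For $\gamma_{ij}=\delta_{ij}$, $N=1$ and transverse $v$,
Eq.~(\ref{EB}) gives exactly $B=\curl s$ and
\begin{equation}\label{Eexact}
E_{ij}=\tfrac12\dot s_{ij}+\tfrac12\Big[\partial_{(i}\big(v^k\partial_{|k|}v_{j)}\big)
+\partial_iv_k\,\partial_jv_k\Big]^{\rm TF}.
\end{equation}
The part of $E$ bilinear in modes 1 and 2 is $f_1f_2Z$, where
\begin{equation}
Z_{ij}=\Big[-\tfrac i2\,k_{0(i}(d_1\epsilon_2-d_2\epsilon_1)_{j)}
-e_{12}\,k_{1(i}k_{2j)}\Big]^{\rm TF}.
\end{equation}
With $(s_a)_{ij}=-ik_{a(i}\epsilon_{aj)}$, its components of helicity
two, one and zero are
\begin{align}
Z_{\rm T}&\equiv\epsilon_0Z\epsilon_0=-e_{12}d_0^2
=-\tfrac12F(P-q_0)^2,\label{ZT}\\
Y_0&\equiv s_0\cdot Z=-\tfrac14k_0^2(d_1e_{20}-d_2e_{10})
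+\tfrac12e_{12}d_0(q_1^2-q_2^2)\nonumber\\
&=\tfrac12G(q_1-q_2)(P^2-Pq_0+q_0^2),\label{Y}\\
Z_{\rm S}&\equiv-\bk_0Z\bk_0=\tfrac23k_0^2d_1d_2
+e_{12}\big(p_{10}p_{20}+\tfrac13k_0^2p_{12}\big)\nonumber\\
&=\tfrac1{12}e_{12}\Big[5k_0^4+k_0^2P^2-3(q_1-q_2)^2(k_0^2+P^2)\Big].
\label{ZS}
\end{align}

First let the third mode be a vector. By (\ref{Eexact}) the cubic
Lagrangian is $Y_0f_1f_2\dot f_0$ plus cyclic permutations, where
$Y_1$ and $Y_2$ are the cyclic images of (\ref{Y}). For
$f_{1,2}=e^{-k_{1,2}\tau}$ and $f_0(0)=0$, an integration by parts
turns it into $\alpha_{\rm V}e^{-\omega\tau}f_0$ with
\begin{equation}\label{aV}
\alpha_{\rm V}=k_1(Y_0-Y_1)+k_2(Y_0-Y_2).
\end{equation}

Next let the third mode be the scalar $\phi$. Now $\Sigma=s/N$. The
change $\delta\Sigma=-\phi s$ is a variation about a solution, so its
contribution is cancelled when the boundary value is restored by
(\ref{var}). At fixed $\Sigma$, the terms of (\ref{I}) linear in
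$\phi$ are $\phi(B^2-E^2)+E_{ij}\partial_i\partial_j\phi$. Using
$s_1\cdot s_2=\frac12(p_{12}e_{12}-d_1d_2)$, we obtain the cubic
Lagrangian $(Z_{\rm S}+\mu)e^{-\omega\tau}f_0$ with
\begin{equation}\label{mu}
\mu=-y\,s_1\cdot s_2=-\tfrac12\,y\,e_{12}\big(q_1^2-q_1q_2+q_2^2-k_0^2\big).
\end{equation}

Finally let the third mode be a tensor, $h=f_0\Pi$ with
$\Pi_{ij}=\epsilon_{0i}\epsilon_{0j}e^{i\bk_0\cdot\bx}$. We work in the
orthonormal frame $e^{h/2}$ and define
${\cal J}_vX=v^k\partial_kX+[r,X]$, where
$r_{ij}=\partial_{[i}v_{j]}$. This operator is antisymmetric under
integration by parts. Through second order,
\begin{equation}\label{frame}
\Sigma=s+\tfrac12(\dot h-{\cal J}_vh),\qquad
E=\tfrac12\big[\dot\Sigma-{\cal J}_v\Sigma+2\Sigma^2+R\big]^{\rm TF}.
\end{equation}
Two contractions appear in $E$:
\begin{align}
A&\equiv{\rm tr}(s_1s_2\Pi)
=\tfrac14\big[p_{12}F+d_0(d_1e_{20}+d_2e_{10}-d_0e_{12})\big]
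\nonumber\\
&=\tfrac14F\big[2q_0(P-q_0)-q_1q_2\big],\\
J&\equiv{\rm tr}(\Pi{\cal J}_1s_2)
=\tfrac12\big[p_{12}F+d_0(d_1e_{20}+d_2e_{10}+d_0e_{12})\big]
\nonumber\\
&=\tfrac12F\big[P^2-q_0^2-q_1q_2\big].\label{J}
\end{align}
A third one, $T=s_2\cdot(\delta_\Pi{\rm curl})s_1$, comes from the
dependence of the curl on the metric. It is symmetric in 1 and 2
because the curl is self-adjoint. Denoting by $E_{ab}$ and $B_{ab}$
the parts bilinear in modes $a$ and $b$, we read off from
(\ref{frame}) that $B_{12}=0$ and
\begin{gather}
\Pi\cdot E_{12}=(2A-J)f_1f_2=Z_{\rm T}f_1f_2,\qquad
s_2\cdot B_{10}=\big(\tfrac14q_2J+T\big)f_1f_0,\nonumber\\
s_2\cdot E_{10}=\tfrac14J\dot f_1f_0+\big(\tfrac12J+A\big)f_1\dot f_0 .
\label{bil}
\end{gather}
Together with (\ref{lin}), these give the cubic part of $E\cdot B$ as
\begin{equation}
\big(\tfrac18PJ+\tfrac12T\big)f_0\,\partial_\tau(f_1f_2)
+\big[\tfrac12q_0Z_{\rm T}+\tfrac14P(J+2A)\big]f_1f_2\dot f_0 .
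\end{equation}
This must be a total derivative for arbitrary profiles, which fixes
\begin{equation}\label{T}
T=q_0Z_{\rm T}+P\big(A+\tfrac14J\big)
=\tfrac18F\big(q_1^3+q_2^3+3q_0^2P-4q_0^3\big).
\end{equation}
Varying the curl directly gives
$T=\frac32q_0A-\frac12\varepsilon_{ikl}(s_1)_{ij}\Pi_{km}\partial_m(s_2)_{lj}$,
which has the same value.

The cubic part of $E^2+B^2$ also follows from (\ref{lin}) and
(\ref{bil}):
\begin{align}
L_3={}&\tfrac12Z_{\rm T}f_1f_2(\ddot f_0+k_0^2f_0)
+\tfrac12J\dot f_1\dot f_2f_0
+\tfrac12(J+2A)\dot f_0\,\partial_\tau(f_1f_2)\nonumber\\
&+\big[\tfrac14(k_1^2+k_2^2)J+PT\big]f_1f_2f_0 .
\end{align}
We now set $f_{1,2}=e^{-k_{1,2}\tau}$ and assume $\dot f_0(0)=0$. The
term $-\frac12{\cal J}_vh$ in (\ref{frame}) must be removed from the
boundary value of $\Sigma$. By (\ref{var}), this adds
$-\frac14\omega Jf_0(0)$ to the action. After integrating $L_3$ by
parts, the total is
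\begin{equation}\label{I3}
I^{(3)}=\alpha_{\rm T}\int_0^\infty\!d\tau\,e^{-\omega\tau}f_0
+\tfrac34\,\omega J f_0(0),
\end{equation}
where
\begin{equation}\label{aT}
\alpha_{\rm T}=\tfrac12k_0^2Z_{\rm T}-\tfrac34\omega^2J+PT
=-\tfrac14F\Big[(\omega^2-k_0^2)^2-2y(\omega^2-k_0^2)-2y^2\Big].
\end{equation}
In the last step we used $P^2=\omega^2-4y$, $q_1q_2=k_1k_2-2y$ and
$y^2=yk_1k_2$.

\subsection{Vector-vector-tensor bispectrum}

Inserting $f_0=(1+k_0\tau)e^{-k_0\tau}$ into (\ref{I3}) gives the
coefficient of $uuh$ in $I$,
\begin{align}
M&=\alpha_{\rm T}\frac{\omega+2k_0}{(\omega+k_0)^2}+\frac34\,\omega J
\nonumber\\
&=\frac F8\Bigg\{k_1^3+k_2^3+3k_0^2\omega-4k_0^3
-2y\Big[\omega+\frac{4k_0^2}{\omega+k_0}
-\frac{2y(\omega+2k_0)}{(\omega+k_0)^2}\Big]\Bigg\}.\label{M}
\end{align}
The corresponding vertex of $-W$ is $-4M/\lambda$. Attaching three
propagators and a factor $(-i)^2$, we obtain
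\begin{equation}\label{bisp}
\lla\Psi_1\Psi_2h_0\rra=\frac{4\lambda^2M}{(k_0k_1k_2)^3}.
\end{equation}

The squeezed limit provides a check. A constant $h_{ij}$ only replaces
$\bk$ by $e^{-h/2}\bk$ in the shear terms of (\ref{I2}), which are
$\frac12\int\Sigma\cdot|{\rm curl}|\,\Sigma$. This predicts
\begin{equation}
M\to-\tfrac18k_1e_{12}(\epsilon_0\cdot\bk_1)^2\qquad(k_0\to0).
\end{equation}
By (\ref{ZT}), the right-hand side is $Fk_1^3/4$ for equal helicities
and zero for opposite ones. Eq.~(\ref{M}) has exactly these limits.

\subsection{Vector trispectrum}

The four-point function is a sum over the three ways of pairing the
modes. Consider the pairing $(12|34)$. We put a prime on each quantity
of Section 3.2 when it is evaluated with
\begin{equation}
(1,2)\to(3,4),\qquad \bk_0\to-\bk_0,\qquad
\epsilon_0\to\epsilon_0^*,\qquad q_0\to q_0 .
\end{equation}
We also write $k_{\rm tot}=\omega+\omega'$ and
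${\cal D}=(\omega+k_0)(\omega'+k_0)$.

We first need the coefficient of $u^4$ in $I$ at $h=t=0$. It consists
of a contact term and the exchange of second-order fields. By
(\ref{Eexact}) the contact term is $2Z\cdot Z'/k_{\rm tot}$. Resolving
$Z$ into helicities gives
\begin{equation}\label{contact}
Z\cdot Z'=\sum_{q_0=\pm k_0}\Big(Z_{\rm T}Z'_{\rm T}
+\frac{2}{k_0^2}Y_0Y_0'\Big)+\frac{3}{2k_0^4}Z_{\rm S}Z'_{\rm S}.
\end{equation}

At second order the shear is $s+\frac12\dot h$, which has no scalar
part. The boundary data are therefore kept by requiring $f_0(0)=0$ for
the vector field and $f_0(0)=\dot f_0(0)=0$ for the tensor field. From
(\ref{L2}) and the couplings (\ref{aV}), (\ref{aT}) and (\ref{mu}),
the fields sourced by the pair $(3,4)$ are
\begin{align}
f_0^{\rm V}&=-\frac{4\alpha'_{\rm V}}{k_0^2}\,
\frac{e^{-\omega'\tau}-e^{-k_0\tau}}{k_0^2-\omega'^2},\qquad
f_0^{\rm S}=-\frac{3(Z'_{\rm S}+\mu')}{k_0^4}\,e^{-\omega'\tau},\nonumber\\
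f_0^{\rm T}&=-8\alpha'_{\rm T}\,
\frac{e^{-\omega'\tau}-[1+(k_0-\omega')\tau]e^{-k_0\tau}}{(k_0^2-\omega'^2)^2}.
\end{align}
The stationary value of the action is the integral of each field
against the source of the pair $(1,2)$. For each helicity, the vector,
scalar and tensor fields contribute
\begin{equation}
-\frac{4\alpha_{\rm V}\alpha'_{\rm V}}{k_0^2k_{\rm tot}{\cal D}},\qquad
-\frac{3(Z_{\rm S}+\mu)(Z'_{\rm S}+\mu')}{k_0^4k_{\rm tot}},\qquad
-\frac{8\alpha_{\rm T}\alpha'_{\rm T}}{k_{\rm tot}{\cal D}^2}.
\end{equation}
Adding the contact term, the contribution of this pairing to $I$ is
\begin{align}
X={}&\frac1{k_{\rm tot}}\sum_{q_0=\pm k_0}\Bigg[2Z_{\rm T}Z'_{\rm T}
-\frac{8\alpha_{\rm T}\alpha'_{\rm T}}{{\cal D}^2}
+\frac4{k_0^2}\Big(Y_0Y_0'-\frac{\alpha_{\rm V}\alpha'_{\rm V}}{\cal D}\Big)\Bigg]
\nonumber\\
&-\frac{3}{k_0^4k_{\rm tot}}\big(Z_{\rm S}\mu'+\mu Z'_{\rm S}+\mu\mu'\big).
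\label{X}
\end{align}

The correlator contains the quartic vertex $-4X/\lambda$ and the
exchange of $h$ between two cubic vertices $-4M/\lambda$. There is no
exchange of $u$ or $t$, because $W$ is even in $\Sigma$. We arrive at
the vector trispectrum
\begin{equation}\label{trisp}
\lla\Psi_1\Psi_2\Psi_3\Psi_4\rra=\frac{4\lambda^3}{(k_1k_2k_3k_4)^3}
\sum_{(12|34),(13|24),(14|23)}
\Bigg[\frac{4}{k_0^3}\sum_{q_0=\pm k_0}MM'-X\Bigg].
\end{equation}
It holds for all sixteen choices of helicity. Its ingredients are
given explicitly in (\ref{ZT})--(\ref{mu}), (\ref{aT}) and (\ref{M}).

We can test this result at the pole $k_{\rm tot}=0$, whose residue is
a flat-space amplitude. Modes of one helicity are self-dual, so the
residue is expected to vanish when at most one helicity is negative.
For four positive helicities we have $y=\mu=0$. The identity
$\sum_aq_aY_a=0$ then gives $\alpha_{\rm V}=(\omega+q_0)Y_0$. The terms
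with $q_0=+k_0$ cancel, and the pole disappears from the rest:
\begin{equation}
X_{++++}=\Big[2k_0(\omega\omega'+k_0^2)FF'
+\frac{8Y_0Y_0'}{k_0{\cal D}}\Big]_{q_0=-k_0}.
\end{equation}

With one negative helicity, the cancellation must involve all three
pairings. As an example, take $\bn=\hat{\bf z}$ and the momenta
$(2,0,0)$, $(0,4,0)$, $(-3,-4,0)$ and $(1,0,0)$. Continue the energies
to $k_a=(2,4,-5,-1)$, with $q_a=(2,4,-5,1)$. The tensor, vector and
scalar parts of $k_{\rm tot}X$ are
\begin{equation}
\begin{array}{c|ccc|c}
 & \mbox{tensor} & \mbox{vector} & \mbox{scalar} & \mbox{sum}\\ \hline
(12|34) & -1/50 & -19/20 & 88/25 & 51/20\\
(13|24) & 160/289 & -2107/5780 & -2224/1445 & -27/20\\
(14|23) & -6/5 & 0 & 0 & -24/20
\end{array}
\end{equation}
and the last column adds up to zero.

\subsection{Tensor correlation functions}

Consider a tree diagram of (\ref{W}) whose external legs are all $h$.
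By (\ref{I2}) no propagator mixes $h$ with $\Sigma$. If the diagram
had internal $\Sigma$ lines, they would form a nonempty graph without
loops. Such a graph has an endpoint, which is a vertex with exactly
one $\Sigma$ leg. This is impossible because $W$ is even in $\Sigma$.
The tensor correlators are therefore generated by
\begin{equation}\label{W0}
W[h,0]=\frac4\lambda\,I[h,0]
\end{equation}
alone.

We now use Maldacena's result, Eqs.~(3.5) and (3.6) of~\cite{Mal11},
which rests on Anderson's formula for the renormalized
volume~\cite{Anderson}. To all orders in $h$, the Bach-flat metric
with boundary metric $e^h$ and vanishing shear is conformal to the
asymptotically hyperbolic Einstein metric with that conformal
boundary. The tree-level Bunch-Davies wave function $\psi_{\rm E}$ of
Einstein gravity with Hubble constant $H$ then obeys, at late times,
\begin{equation}\label{Ein}
|\psi_{\rm E}[h]|^2\propto
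\exp\Big(-\frac{M_{\rm P}^2}{4H^2}\int_{\tau>0}\!d^4x\sqrt g\,C^2\Big)
=\exp\Big(-\frac{2M_{\rm P}^2}{H^2}I[h,0]\Big).
\end{equation}
Comparing (\ref{W0}) with (\ref{Ein}), we find for every $n$ and every
$\eta_0$
\begin{equation}\label{alln}
\lla h_1\cdots h_n\rra_{\rm CG}(\eta_0)=
\Big(\frac{\lambda M_{\rm P}^2}{2H^2}\Big)^{n-1}
\lim_{\eta\to0}\,\lla h_1\cdots h_n\rra_{\rm Einstein}(\eta).
\end{equation}
The prefactor is one when the two power spectra agree. In~\cite{Mal11}
the vanishing of the shear is imposed as a boundary condition at
future infinity. Here the shear fluctuates, and it drops out of the
tensor tree diagrams on every slice.

For $n=3$, the Einstein bispectrum~\cite{Mal03} gives
\begin{equation}\label{hhh}
\lla h_0h_1h_2\rra=-\frac{\lambda^2Q^2G^2}{(k_0k_1k_2)^3}
\Big[\omega+k_0-\frac{k_1k_2+k_0\omega}{\omega+k_0}
-\frac{k_0k_1k_2}{(\omega+k_0)^2}\Big].
\end{equation}
Together with (\ref{bisp}) and the two vanishing cases, this completes
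the bispectra of $\Psi$ and $h$. The Einstein four-point function
of~\cite{Bonifacio} carries over in the same way.

\section{Discussions}

We have shown that the constant power spectra of conformal gravity are
the first members of a constant, scale-invariant family of correlators
controlled by one parameter. By (\ref{alln}), no tree-level equal-time
statistic of the tensor modes distinguishes conformal gravity from the
superhorizon limit of Einstein gravity in de Sitter space. The
difference lies in the vector modes, which Einstein gravity does not
have. Once the power spectrum is given, their bispectrum (\ref{bisp})
and trispectrum (\ref{trisp}) contain no free parameter.

These results have three limitations. First, they hold at tree level.
Closed loops of $\Sigma$ are allowed by the reflection symmetry, so
the argument leading to (\ref{alln}) does not extend to loop order.
Second, the mixed trispectrum $\lla\Psi\Psi hh\rra$ is defined by
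(\ref{W}), but we have not evaluated it. Third, the ghost remains. The
two spectra in (\ref{spectra}) have opposite signs for either sign of
$\lambda$, so the joint correlators of $\Psi$ and $h$ are those of a
theory with an indefinite metric. For $\lambda>0$, the tensor
correlators taken alone are those of a ghost-free theory, at every
multiplicity.

\end{document}
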